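\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dv}{\operatorname{div}}

\title[The metric Zariski conjecture in multiplicity three]{The metric Zariski conjecture for isolated singularities of multiplicity three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the equations of two complex hypersurface germs related by an ambient bi-Lipschitz homeomorphism. For isolated singularities in any dimension, and for irreducible germs with nontrivial monodromy zeta function, we show that multiplicity three is preserved. We also show that every multiplicity is preserved when the projectivised tangent cone has at most double points.
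\end{abstract}

\maketitle

\section{introduction}

The multiplicity is the first number one attaches to a singular point, yet it is not known how much geometry is needed to recover it. In this paper we recover it from the Lipschitz geometry of the embedding for isolated hypersurface singularities of multiplicity three, in any number of variables.

Let $f:(\C^n,0)\to(\C,0)$, $n\geq 2$, be a reduced holomorphic germ with zero set $V(f)$. Its multiplicity $m(f)$ is the degree of its initial form $\ini(f)$. We put
\[
m^*(f)=\max_{\xi\neq 0}\operatorname{ord}_\xi \ini(f).
\]
This is the largest multiplicity of a point on the projectivised tangent cone, regarded as a divisor, and $1\leq m^*(f)\leq m(f)$. If $M_f$ is the Milnor fibre and $T$ is the monodromy, the monodromy zeta function is
\[
\zeta_f(t)=\prod_i\det\big(1-tT\mid H^i(M_f,\C)\big)^{(-1)^{i+1}}.
\]

A \emph{Lipschitz equivalence} from $f$ to another reduced germ $g$ is a germ of bi-Lipschitz homeomorphism $h:(\C^n,0)\to(\C^n,0)$ with $h(V(f))=V(g)$. It need not be subanalytic, and no relation between $f$ and $g\circ h$ is assumed away from the zero set. The \emph{metric Zariski conjecture} states that Lipschitz equivalent germs have the same multiplicity.

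\begin{mainthm}
Let $h$ be a Lipschitz equivalence between irreducible germs $f$ and $g$, and suppose $\zeta_f\neq 1$.
\begin{enumerate}[\rm(i)]
\item If $m^*(f)\leq 3$, then $m(g)\leq m(f)$.
\item If $m^*(f)\leq 2$, or if both $m^*(f)\leq 3$ and $m^*(g)\leq 3$, then $m(f)=m(g)$. Moreover, there is a constant $C$ such that near the origin
\begin{equation}
C^{-1}|f|\leq |g\circ h|\leq C|f|. \tag{$\ast$}
\end{equation}
\end{enumerate}
\end{mainthm}

\begin{remark}
Zariski \cite{Za} asked the question for arbitrary ambient homeomorphisms. Counterexamples with isolated singularities have recently been announced, with multiplicities $2$ and $3$ in \cite{OA1}, and $4$ and $5$ in \cite{OA2}. For bi-Lipschitz maps the invariance fails in higher codimension \cite{BFSV}. Fernandes and Sampaio \cite{FS} reduced the metric conjecture to irreducible homogeneous polynomials and proved it for $n=3$, and Sampaio \cite{Sa26} proved it for $n\leq 4$. The result closest to ours is that of Fernandes, Jelonek and Sampaio \cite{FJS}, who proved in all dimensions that multiplicity two is preserved. We use their theorem. The conjecture in general is not settled here; see Remark \ref{rem:limits}.
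\end{remark}

\begin{corol}\label{cor:isolated}
Suppose $f$ has an isolated singularity and $g$ is Lipschitz equivalent to $f$. Then $m(f)=m(g)$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $m(f)=3$;
\item $m(f)=4$ and $\ini(f)$ is not a polynomial in fewer than $n$ linear forms;
\item $m^*(f)\leq 2$.
\end{enumerate}
\end{corol}

\begin{proof}
The case of plane curves is classical, and the case $m(f)\leq 2$ is Theorem \ref{thm:two} below. So assume $n\geq 3$ and $m(f)\geq 3$. Then $f$ is irreducible, and so is $g$, because homeomorphisms preserve irreducible components \cite[Lemma A.8]{GL}. The Milnor number $\mu$ of $f$ is at least $2$, so $\chi(M_f)=1\pm\mu\neq 0$ and $\zeta_f\neq 1$.

Case (c) follows from (ii). If $\ini(f)$ has order $m(f)$ at $\xi\neq 0$, it is invariant under translation along $\xi$. Hence $m^*(f)\leq 3$ in cases (a) and (b), and $m(g)\leq m(f)$ by (i). Either $m(g)=m(f)=4$, or $m^*(g)\leq m(g)\leq 3$ and (ii) applies.
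\end{proof}

The usual way to detect the multiplicity is through the Lefschetz numbers of the powers of $T$ \cite{AC75}. It requires the complement of the projectivised tangent cone to have nonzero Euler characteristic, and this can fail for irreducible cubic cones. For instance, if $\ini(f)$ is the determinant of a generic $3\times 3$ matrix, the complement is $PGL_3(\C)$. Corollary \ref{cor:isolated}(a) puts no condition on the tangent cone.

An estimate such as $(\ast)$ is known to force equality of multiplicities (see \cite{CMT}), so the problem is to compare $|f|$ with $|g\circ h|$. The heart of the proof is that one of them cannot be smaller than the other by a power of the distance to the origin. This holds for every multiplicity.

\begin{theorem}\label{thm:key}
Let $h$ be a Lipschitz equivalence between irreducible germs $f$ and $g$. If there is $\delta>0$ such that
\begin{equation}\label{eq:gain}
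|g(h(x))|\leq |x|^\delta\,|f(x)|
\end{equation}
for all $x$ near $0$, then $\zeta_f=1$.
\end{theorem}

To prove it, we take the local system on the complement of $V(f)$ whose monodromy is an indeterminate $\lambda$, and specialise it by deformation to the normal cone of the origin. The result is a complex of sheaves on the tangent space which are locally constant along the Hopf circles. The equivalence $h$ provides a second family of circles with the same property, so these sheaves carry two commuting monodromies. We can compute $\zeta_f$ from either monodromy, one joint eigensheaf at a time. Under \eqref{eq:gain} the two answers agree only if every eigensheaf contributes trivially.

The argument is a substitute, in arbitrary dimension, for the uniqueness of Seifert fibrations, which L\^e, Michel and Weber \cite{LMW} used to prove the topological invariance of the polar quotients of plane curves. The zeta function was interpreted as a torsion by Milnor \cite{Mi2}, and sheaves of Alexander modules were studied by Sabbah \cite{Sab}.

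\begin{example}
Let $f=y^2-x^3$. Over the field $\C(\lambda)$ the specialisation has two nonzero cohomology sheaves, both of rank one. One lives off the tangent line and has monodromy $\lambda^2$. The other lives on the tangent line and has monodromy $-\lambda^3$. They account for the two factors of
\[
\zeta_f(\lambda)=\frac{1+\lambda^3}{1-\lambda^2}.
\]
\end{example}

\section{preliminaries}

\subsection{Rescaling a Lipschitz equivalence}\label{sec:rescale}
From now on $h$ is a Lipschitz equivalence between irreducible germs $f$ and $g$. The condition $\zeta_f\neq 1$ is equivalent to $\zeta_g\neq 1$, by the topological invariance of the monodromy \cite{Le}.

For a small ball $U$ centred at $0$, the winding number of $f$ is an isomorphism $H_1(U\setminus V(f),\mathbb{Z})\to\mathbb{Z}$, and likewise for $g$. So the winding numbers of $f$ and $g\circ h$ agree up to one global sign. Replacing $g(x)$ by $\overline{g(\bar x)}$ and $h$ by $\bar h$ changes this sign and affects none of our statements. We therefore assume that
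\begin{equation}\label{eq:winding}
f \text{ and } g\circ h \text{ have the same winding number on every loop in } U\setminus V(f).
\end{equation}

We rescale $h$ as in \cite{Sa16}. Let $x_k\to 0$ in $\C^n$ and let $r_k\to 0$ be positive numbers. The maps
\[
h_k(z)=\frac{h(x_k+r_kz)-h(x_k)}{r_k}
\]
are uniformly bi-Lipschitz and fix $0$, and their domains and images exhaust $\C^n$. By the Arzel\`a--Ascoli theorem, along a subsequence $h_k\to H$ and $h_k^{-1}\to H^{-1}$ locally uniformly, where $H$ is a bi-Lipschitz homeomorphism of $\C^n$ fixing $0$.

\begin{definition}
A pair $(a,b)$ of non-negative integers is \emph{admissible} if there are nonzero homogeneous polynomials $P,Q$ on $\C^n$ of degrees $a,b$, and a bi-Lipschitz homeomorphism $H$ of $\C^n$ fixing $0$, such that $H(V(P))=V(Q)$ and the functions $P$ and $Q\circ H$ have the same winding number on every loop in $\C^n\setminus V(P)$.
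\end{definition}

\begin{lemma}\label{lem:limit}
Suppose that for some constants $c_k,c'_k$ the functions $c_kf(x_k+r_kz)$ and $c'_kg(h(x_k)+r_kz)$ converge locally uniformly to nonzero homogeneous polynomials $P$ and $Q$. Then $(\deg P,\deg Q)$ is admissible.
\end{lemma}

\begin{proof}
Take $H$ as above. By Hurwitz's theorem a point $z\in V(P)$ is a limit of zeros $z_k$ of $f(x_k+r_k\,\cdot)$. The points $h_k(z_k)$ are zeros of $g(h(x_k)+r_k\,\cdot)$, so $H(z)\in V(Q)$. By symmetry $H(V(P))=V(Q)$. For a loop $\gamma$ in $\C^n\setminus V(P)$, apply \eqref{eq:winding} to $x_k+r_k\gamma$ with $k$ large.
\end{proof}

\begin{theorem}[\cite{AC73,Le} for multiplicity one, \cite{FJS} for multiplicity two]\label{thm:two}
If two reduced germs are Lipschitz equivalent and one of them has multiplicity at most $2$, then their multiplicities are equal.
\end{theorem}

The passage from reduced to non-reduced cones is as in \cite{FS}.

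\begin{lemma}\label{lem:small}
If $(a,b)$ is admissible and $\min(a,b)\leq 2$, then $a=b$.
\end{lemma}

\begin{proof}
Since $H$ preserves irreducible components, we can write the factorisations as $P=\prod P_j^{a_j}$ and $Q=\prod Q_j^{b_j}$, up to constants, with $H(V(P_j))=V(Q_j)$. Singular loci are closed and nowhere dense, so some smooth point of $V(P)$ on $V(P_j)$ is sent to a smooth point of $V(Q)$. A small meridian there is sent to a loop homologous to a meridian or its inverse. Thus $a_j=\pm b_j$, and so $a_j=b_j$. One of $P_j,Q_j$ has degree at most $2$, hence $\deg P_j=\deg Q_j$ by Theorem \ref{thm:two}.
\end{proof}

\subsection{Monodromic sheaves and their torsion}
Our references for sheaves are \cite{KS,Ve}. Let $R=\C[s,s^{-1}]$ and $K=\C(s)$. An $R$-module $E$ of finite length has a divisor $\dv E$ on $\C^*$, whose coefficient at $z$ is the length of the localisation of $E$ at $z$. For a bounded complex $C$ with cohomology of finite length, put
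\[
\Delta(C)=\sum_i(-1)^i\dv H^i(C).
\]
This is additive in distinguished triangles. For a sheaf of $R$-modules $\cS$ on $X=\C^n\setminus\{0\}$ we write $\Delta(\cS)=\Delta(R\Gamma(X,\cS))$ whenever this is defined. It is unchanged if $\cS$ is transported by a homeomorphism of $X$.

Suppose $\cS$ is locally constant on each $\C^*$-orbit. Its pullback under $X\times\C\to X$, $(x,z)\mapsto e^zx$, is then canonically the pullback of $\cS$ under the first projection \cite[Proposition 2.7.8]{KS}. Setting $z=2\pi i$ gives an automorphism $A$ of $\cS$, its \emph{monodromy}. On a stalk it is parallel transport around the Hopf circle. Every morphism between two such sheaves commutes with the monodromy.

\begin{definition}
A sheaf of $R$-modules on $X$ is \emph{monodromic} if it has finitely generated stalks, is locally constant on the strata of a subanalytic stratification, and is locally constant on each $\C^*$-orbit.
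\end{definition}

Kernels, images and cokernels of morphisms of monodromic sheaves are monodromic. Since the unit sphere is compact, the stalks of a monodromic sheaf, together with their monodromy, fall into finitely many isomorphism classes.

\begin{lemma}\label{lem:torsion}
Let $\cS$ be a monodromic sheaf.
\begin{enumerate}[\rm(i)]
\item If its stalks are torsion modules, then $\Delta(\cS)=0$.
\item If its stalks are free and $A-\alpha$ is nilpotent for some $\alpha\in R\setminus\{1\}$, then $\Delta(\cS)$ is defined and is an integer multiple of $\dv(\alpha-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to the unit sphere does not change the cohomology. Let $\pi$ be the Hopf map from the sphere to $\mathbb{P}^{n-1}$. The stalk of $R\pi_*\cS$ at $\pi(x)$ is the complex $A-1:\cS_x\to\cS_x$ in degrees $0$ and $1$. Its cohomology has finite length. Its $\Delta$ is $0$ in case (i) and $-\operatorname{rank}(\cS_x)\dv(\alpha-1)$ in case (ii). Triangulate $\mathbb{P}^{n-1}$ so that the sheaves $R^i\pi_*\cS$ are constant on each open simplex $\sigma$, and choose $p_\sigma\in\sigma$. By additivity,
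\[
\Delta(\cS)=\sum_\sigma(-1)^{\dim\sigma}\Delta\big((R\pi_*\cS)_{p_\sigma}\big).\qedhere
\]
\end{proof}

\section{Specialisation along a Lipschitz equivalence}

\subsection{The slopes of the specialisation}
Put $\lambda=s^N$, where the positive integer $N$ will be fixed below. Let $\cL$ be the local system of free $R$-modules of rank one on $\C^*$ with monodromy $\lambda$. Take the ball $U$ so small that $|f|<1$ on it, and set
\[
F(x,t)=f(tx),\qquad W=\{(x,t)\in X\times\mathbb{R}_{>0}\mid tx\in U\}.
\]
For a rational number $c\geq 0$ consider the open set
\[
\Omega_c(f)=\{(x,t)\in W\mid 0<|F(x,t)|<t^c\},
\]
and let $\cL_c$ be the extension by zero of $F^*\cL$ from $\Omega_c(f)$ to $W$. With $j:W\to X\times\mathbb{R}_{\geq 0}$ the inclusion, define sheaves on $X$ by
\[
\cH^i_c(f)=(R^ij_*\cL_c)\big\vert_{X\times\{0\}},\qquad \cH^i(f)=\cH^i_0(f).
\]
The inclusion $\cL_c\subset\cL_0$ gives a morphism $\cH^i_c(f)\to\cH^i(f)$.

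Let $\cL_f$ be the extension by zero of $f^*\cL$ from $U\setminus V(f)$ to $U$. By definition, the $\cH^i(f)$ are the cohomology sheaves on $X$ of the specialisation $\nu_0\cL_f$ at the origin. Since $\cL_f$ is complex constructible, they are monodromic \cite[Proposition 8.6.3]{KS}.

We say that $\alpha\in\overline{K}$ has \emph{slope} $q\in\mathbb{Q}$ if it is a root of unity times $\lambda^q$.

\begin{proposition}\label{prop:slopes}
Let $x\in X$. Every eigenvalue of the monodromy on $\cH^i(f)_x\otimes K$ has a positive slope. For all but finitely many $c$, the image of $\cH^i_c(f)_x\otimes\overline K$ in $\cH^i(f)_x\otimes\overline K$ is the sum of the generalised eigenspaces of slope greater than $c$.
\end{proposition}

\begin{proof}
Let $t$ be complex, so that $F$ is holomorphic near $(x,0)$ in $\C^n\times\C$. Then $\cH^i(f)_x$ is the stalk cohomology of the nearby cycles, with respect to $t$, of $F^*\cL$ extended by zero. The identity $F(e^{i\theta}x,t)=F(x,e^{i\theta}t)$ identifies $A$ with the monodromy of these nearby cycles.

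Choose a resolution $\rho$ of a neighbourhood of $(x,0)$ which is an isomorphism over $\{F\neq 0\}$ and makes the divisor of $F$ normal crossing. Note that $F$ vanishes on $\{t=0\}$. Let $E=\rho^{-1}(x,0)$. On the resolution, extend $F^*\cL$ by zero from $\rho^{-1}\Omega_c(f)$ to $\{t\in\mathbb{R}_{>0}\}$, take the derived direct image to $\{t\in\mathbb{R}_{\geq 0}\}$, restrict to $E$ and tensor with $\overline K$. Call the result $\Psi_c$. By proper base change,
\[
\cH^i_c(f)_x\otimes\overline K=H^i(E,\Psi_c).
\]
For $c=0$ this is compatible with the monodromy.

At a point $y\in E$ there are local coordinates in which
\[
t=u\prod_{k=1}^l y_k^{a_k},\qquad F=v\prod_{k=1}^l y_k^{b_k},
\]
where $u,v$ are units, all $b_k>0$, all $a_k\geq 0$, and the vector $a$ is nonzero. There are two cases.

\textit{The vectors $a$ and $b$ are linearly independent.} Multiplying the coordinates by suitable units, we may assume $u=v=1$. Choose $w\in\mathbb{Z}^l$ with $w\cdot a=0$ and $w\cdot b\neq 0$. The circle action with weights $w$ preserves $t$, $|F|$ and all small polydiscs. On an orbit contained in $\{t\in\mathbb{R}_{>0}\}$, our sheaf is either zero or a local system whose monodromy is $\lambda^e$ with $e$ dividing $w\cdot b$. Its cohomology on each orbit is therefore killed by $\lambda^{w\cdot b}-1$. By the Leray spectral sequence of the orbit map, its cohomology on the part of a polydisc where $t\in\mathbb{R}_{>0}$ is a torsion module. Hence $(\Psi_c)_y=0$ for every $c$.

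\textit{We have $b=qa$ for some $q>0$.} Let $E_q$ be the set of such points. The sets $E_q$ are open in $E$ and disjoint, and only finitely many are nonempty. Near $y$ the function $|F|$ is comparable to $|t|^q$. So on $E_q$ the map $\Psi_c\to\Psi_0$ is an isomorphism if $c<q$, and $\Psi_c=0$ if $c>q$. Moreover, near $y$ the local system $F^*\cL\otimes\overline K$ is the pullback under $t$ of the local system with monodromy $\lambda^q$. The monodromy on the cohomology of $(\Psi_0)_y$ is thus $\lambda^q$ times the ordinary local monodromy of a monomial, which has finite order. All its eigenvalues have slope $q$.

By the first case, $\Psi_c$ is the extension by zero of its restriction to $\bigsqcup_q E_q$. So if $E_c=\emptyset$, then
\[
H^i(E,\Psi_c)=\bigoplus_{q>c}H^i_{\mathrm{cpt}}(E_q,\Psi_0),
\]
where the subscript denotes compact supports. This applies in particular to $c=0$, and the map for general $c$ is the inclusion of a partial sum. The monodromy preserves the summand indexed by $q$. By the hypercohomology spectral sequence, its eigenvalues there have slope $q$.
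\end{proof}

Only finitely many eigenvalues occur for $f$ and $g$. Replacing $N$ by a multiple amounts to a finite free extension of the coefficient ring. We fix $N$ so that every eigenvalue is of the form $\omega s^k$, with $\omega$ a root of unity and $k$ a positive integer. An eigenvalue $\alpha$ of slope $q$ then lies in $R$, and
\begin{equation}\label{eq:support}
\dv(\alpha-1)\text{ consists of exactly } Nq \text{ distinct points.}
\end{equation}

\begin{proposition}\label{prop:zeta}
If $\Delta(\cH^i(f))$ is defined and equals $0$ for every $i$, then $\zeta_f=1$.
\end{proposition}

\begin{proof}
Let $S_\epsilon$ be a small sphere. By \cite[Theorem 4.2.3]{KS} and the conic structure of $V(f)$,
\[
R\Gamma(X,\nu_0\cL_f)\cong R\Gamma(S_\epsilon,\cL_f)=R\Gamma_{\mathrm{cpt}}(S_\epsilon\setminus V(f),f^*\cL).
\]
The hypothesis implies that $\Delta$ of the left hand side is $0$. We compute the right hand side with the Wang sequence of the Milnor fibration $f/|f|$ \cite{Mi1}. Its $\Delta$ is the divisor on $\C^*$ of
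\[
\prod_i\det\big(1-\lambda T\mid H^i_{\mathrm{cpt}}(M_f,\C)\big)^{(-1)^{i+1}}.
\]
So the alternating sum of the multiplicities of each eigenvalue of $T$ on $H^*_{\mathrm{cpt}}(M_f,\C)$ is zero. By Poincar\'e duality the same holds on $H^*(M_f,\C)$.
\end{proof}

\subsection{Transport of the specialisation}
As in \S\ref{sec:rescale}, choose a sequence $t_k$ decreasing to $0$ such that $h(t_kx)/t_k$ and its inverse converge to a bi-Lipschitz homeomorphism $H$ and its inverse. The convergence is only along a sequence, and we compensate for this by enlarging the coefficients. Let
\[
\widetilde R=\Big(\prod_k R\Big)\Big/\Big(\bigoplus_k R\Big).
\]
This $R$-algebra is torsion-free, and $\widetilde R/\mathfrak m\widetilde R\neq 0$ for every maximal ideal $\mathfrak m$ of $R$. So it is faithfully flat.

\begin{proposition}\label{prop:transport}
There is an isomorphism of sheaves of $\widetilde R$-modules
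\[
\Phi:H_*\cH^i(f)\otimes\widetilde R\longrightarrow\cH^i(g)\otimes\widetilde R.
\]
If \eqref{eq:gain} holds and $0\leq c'<c+\delta$, then $\Phi$ sends the image of $H_*\cH^i_c(f)\otimes\widetilde R$ into the image of $\cH^i_{c'}(g)\otimes\widetilde R$.
\end{proposition}

\begin{proof}
Let $\Theta=\{0\}\cup\{t_k\}_k\subset\mathbb{R}_{\geq 0}$. Repeat the definition of $\cH^i_c(f)$ with $\Theta$ in place of $\mathbb{R}_{\geq 0}$, and call the resulting sheaf $\widetilde\cH^i_c(f)$. The ring $\prod_kR$ acts on it through the functions of $t_k$, and $\bigoplus_kR$ acts by zero. Restriction therefore defines a morphism
\begin{equation}\label{eq:compare}
\cH^i_c(f)\otimes\widetilde R\longrightarrow\widetilde\cH^i_c(f),
\end{equation}
compatible with change of $c$. It is an isomorphism by Lemma \ref{lem:sequence} below, and likewise for $g$.

The formulas
\[
(x,t_k)\mapsto\big(h(t_kx)/t_k,\,t_k\big),\qquad (x,0)\mapsto(H(x),0)
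\]
define a homeomorphism between two neighbourhoods of $X\times\{0\}$ in $X\times\Theta$. By \eqref{eq:winding} we have $\cL_f\cong h^*\cL_g$ near $0$. So this homeomorphism identifies the sheaves $\cL_0$ attached to $f$ and $g$, and gives $H_*\widetilde\cH^i_0(f)\cong\widetilde\cH^i_0(g)$. This defines $\Phi$.

Assume \eqref{eq:gain}. For $(x,t)\in\Omega_c(f)$ with $x$ in a bounded set and $t$ small,
\[
0<|g(h(tx))|\leq |x|^\delta t^{c+\delta}<t^{c'}.
\]
Thus near $X\times\{0\}$ the homeomorphism carries $\Omega_c(f)$ into $\Omega_{c'}(g)$. It therefore carries the subsheaf $\cL_c$ for $f$ into the subsheaf $\cL_{c'}$ for $g$, and the second assertion follows.
\end{proof}

\begin{lemma}\label{lem:sequence}
The morphism \eqref{eq:compare} is an isomorphism.
\end{lemma}

\begin{proof}
Let $D$ be a small open ball centred at $x\in X$. Since $c$ is rational, the part of $\Omega_c(f)$ in $D\times(0,\epsilon)$ is a bounded semianalytic subset of $\C^n\times\mathbb{R}$ for small $\epsilon$. By Hardt's triviality theorem \cite[4.11]{DM}, the pair formed by $D\times(0,\epsilon)$ and this subset is topologically a product over $(0,\epsilon)$ once $\epsilon$ is small enough. Hence
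\[
E_D=H^i(D\times(0,\epsilon),\cL_c)
\]
is finitely generated, is independent of small $\epsilon$, and restricts isomorphically to $H^i(D\times\{t\},\cL_c)$ for $0<t<\epsilon$. Since $R$ is Noetherian,
\[
\varinjlim_l\prod_{k\geq l}H^i(D\times\{t_k\},\cL_c)=\varinjlim_l\prod_{k\geq l}E_D=E_D\otimes\widetilde R.
\]
In the limit over $D$, the left side becomes $\widetilde\cH^i_c(f)_x$ and the right side becomes $\cH^i_c(f)_x\otimes\widetilde R$.
\end{proof}

\begin{corol}\label{cor:monodromic}
The sheaf $H_*\cH^i(f)$ is monodromic.
\end{corol}

\begin{proof}
Its stalks are finitely generated. Let $Z$ be a $\C^*$-orbit, or a stratum on which $\cH^i(g)$ is locally constant, and let $\cS$ be the restriction of $H_*\cH^i(f)$ to $Z$. By Proposition \ref{prop:transport}, $\cS\otimes\widetilde R$ is locally constant. For $z\in Z$ the module $\cS_z$ is finitely presented. So on a connected neighbourhood of $z$ there is a morphism from the constant sheaf with fibre $\cS_z$ to $\cS$ which is the identity at $z$. After tensoring with $\widetilde R$ it is a morphism of locally constant sheaves which is bijective at one point, hence an isomorphism. By faithful flatness it was an isomorphism already.
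\end{proof}

\subsection{The two monodromies}
In view of Proposition \ref{prop:zeta}, the next result completes the proof of Theorem \ref{thm:key}.

\begin{proposition}\label{prop:vanish}
If \eqref{eq:gain} holds, then $\Delta(\cH^i(f))$ is defined and equals $0$ for every $i$.
\end{proposition}

\begin{proof}
Write $\cH=\cH^i(f)$ and let $A$ be its monodromy. By Corollary \ref{cor:monodromic} the sheaf $H_*\cH$ also has a monodromy, which we regard as an automorphism $B$ of $\cH$. It commutes with $A$, as every endomorphism of $\cH$ does. Moreover, $\Phi$ carries $B\otimes 1$ to the monodromy of $\cH^i(g)\otimes\widetilde R$. In particular the eigenvalues of $B$ are among the eigenvalues for $g$.

Let $v\in\cH_x\otimes K$ be a nonzero vector with $Av=\alpha v$ and $Bv=\beta v$. We claim that
\begin{equation}\label{eq:slopes}
\operatorname{slope}(\beta)>\operatorname{slope}(\alpha).
\end{equation}
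Choose positive rational numbers with $c<\operatorname{slope}(\alpha)<c'<c+\delta$, avoiding the exceptional values of Proposition \ref{prop:slopes} for $f$ at $x$ and for $g$ at $H(x)$. By that proposition, $v$ is in the image of $\cH^i_c(f)_x\otimes K$. By Proposition \ref{prop:transport}, the nonzero vector $\Phi(v\otimes 1)$ lies in $E'\otimes_R\widetilde R$, where $E'$ is the part of $\cH^i(g)_{H(x)}\otimes K$ of slope greater than $c'$. It is an eigenvector with eigenvalue $\beta$. This proves \eqref{eq:slopes}.

The torsion subsheaf of $\cH$ is the kernel of multiplication by one nonzero element of $R$. Let $\cH'$ be the quotient by it. The sheaf $\cH'\otimes K$ is a finite direct sum of joint generalised eigensheaves of $A$ and $B$, and the projectors are polynomials in $A$ and $B$ over $K$. Multiply the projectors by a common denominator, and let $\cS_{\alpha,\beta}\subset\cH'$ be the images of the resulting endomorphisms. Then $\cS_{\alpha,\beta}$ and $H_*\cS_{\alpha,\beta}$ are both monodromic, with free stalks. The inclusion $\bigoplus\cS_{\alpha,\beta}\subset\cH'$ has torsion cokernel.

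Suppose $\cS_{\alpha,\beta}\neq 0$. Apply Lemma \ref{lem:torsion}(ii) to $\cS_{\alpha,\beta}$ and to $H_*\cS_{\alpha,\beta}$, which have the same cohomology. We obtain integers $e,e'$ with
\[
e\dv(\alpha-1)=\Delta(\cS_{\alpha,\beta})=e'\dv(\beta-1).
\]
By \eqref{eq:support} and \eqref{eq:slopes}, the divisors $\dv(\alpha-1)$ and $\dv(\beta-1)$ have different supports. So $\Delta(\cS_{\alpha,\beta})=0$. Additivity and Lemma \ref{lem:torsion}(i) now give $\Delta(\cH)=0$.
\end{proof}

\section{Multiplicities at all scales}

To apply Theorem \ref{thm:key}, we express $|f(x)|$ through the degrees which $f$ appears to have on the balls centred at $x$. Let $m=m(f)$. For $x$ near $0$ write
\[
f(x+z)=\sum_{j\geq 0}f_{x,j}(z),
\]
with $f_{x,j}$ homogeneous of degree $j$, and let $\|\cdot\|$ be the supremum norm on the unit ball. The letter $C$ denotes large constants independent of $x$. We have
\begin{equation}\label{eq:taylor}
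\|f_{x,j}\|\leq C|x|^{m-j}\quad(0\leq j\leq m),\qquad \|f_{x,m}\|\geq C^{-1}.
\end{equation}

\begin{definition}
For $0<r\leq 1$, let $d_f(x,r)$ be the largest $j\in\{0,\ldots,m\}$ for which $\|f_{x,j}\|r^j$ is maximal.
\end{definition}

The function $\log\max_{j\leq m}\|f_{x,j}\|r^j$ is convex and piecewise linear in $\log r$, with slope $d_f(x,r)$. Its value at $r=1$ is bounded by \eqref{eq:taylor}. If $f(x)\neq 0$, it equals $\log|f(x)|$ for small $r$. Therefore
\begin{equation}\label{eq:jensen}
\log|f(x)|=-\int_0^1d_f(x,r)\,\frac{dr}{r}+O(1).
\end{equation}

\begin{lemma}\label{lem:ranges}
There is $C>1$ such that, for $x\neq 0$ near $0$, we have $d_f(x,r)=m$ when $r\geq C|x|$, and $d_f(x,r)\leq m^*(f)$ when $r\leq|x|/C$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:taylor}. For the second, put $m^*=m^*(f)$ and $\xi=x/|x|$. For $j\leq m$,
\[
f_{x,j}=|x|^{m-j}\big(\ini(f)_{\xi,j}+O(|x|)\big).
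\]
The function $\max_{j\leq m^*}\|\ini(f)_{\xi,j}\|$ has a positive lower bound on the unit sphere. So there is $\kappa>0$ such that, for $r\leq|x|$, some $j\leq m^*$ satisfies
\[
\|f_{x,j}\|r^j\geq\kappa|x|^m(r/|x|)^{m^*}.
\]
By \eqref{eq:taylor} the terms with $m^*<j\leq m$ are at most $C|x|^m(r/|x|)^{m^*+1}$. This is smaller once $r/|x|$ is small.
\end{proof}

Since $d_f$ and $d_g$ are non-decreasing in $r$, each set
\[
I_{a,b}(x)=\{r\in(0,1]\mid d_f(x,r)=a,\ d_g(h(x),r)=b\}
\]
is an interval.

\begin{proposition}\label{prop:bounded}
If $(a,b)$ is not admissible, then $\int_{I_{a,b}(x)}dr/r$ is bounded for $x$ near $0$.
\end{proposition}

\begin{proof}
Otherwise there are $x_k\to 0$ and $r_k>0$ with $[r_k/k,\,kr_k]\subset I_{a,b}(x_k)$. In particular $r_k\to 0$. Put $\eta_k=\|f_{x_k,a}\|r_k^a$. The term of degree $a$ is maximal at both ends of this interval, so
\[
\|f_{x_k,j}\|r_k^j\leq\eta_k/k\qquad(0\leq j\leq m,\ j\neq a).
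\]
Also $\eta_k\geq r_k^m/C$ by \eqref{eq:taylor}, while the terms of degree greater than $m$ in $f(x_k+r_kz)$ add up to $O(r_k^{m+1})$ on compact sets. Hence a subsequence of $\eta_k^{-1}f(x_k+r_kz)$ converges to a homogeneous polynomial of degree $a$ and norm $1$. The same argument for $g$ at $h(x_k)$ gives one of degree $b$. By Lemma \ref{lem:limit}, $(a,b)$ is admissible.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Recall that $|h(x)|$ is comparable to $|x|$. By \eqref{eq:jensen} and Lemma \ref{lem:ranges} for $f$ and $g$, there is $C>1$ such that for $x\notin V(f)$ near $0$,
\begin{equation}\label{eq:final}
\log\frac{|g(h(x))|}{|f(x)|}=\big(m(g)-m(f)\big)\log|x|-J(x)+O(1),
\end{equation}
where
\[
J(x)=\int_0^{|x|/C}\big(d_g(h(x),r)-d_f(x,r)\big)\,\frac{dr}{r},
\]
and where $d_f\leq m^*(f)$ and $d_g\leq m^*(g)$ on the range of integration. Only finitely many pairs $(a,b)$ occur. By Proposition \ref{prop:bounded}, those which are not admissible contribute $O(1)$ to $J(x)$.

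(i) An admissible pair with $a\leq 3$ has $b\geq a$, since $b<a$ would give $b\leq 2$ and contradict Lemma \ref{lem:small}. So $J$ is bounded below, and \eqref{eq:final} gives
\[
|g(h(x))|\leq C|x|^{m(g)-m(f)}|f(x)|.
\]
If $m(g)>m(f)$, then \eqref{eq:gain} holds near $0$ with $\delta=1/2$. Theorem \ref{thm:key} gives $\zeta_f=1$, contrary to assumption.

(ii) Under either hypothesis, Lemma \ref{lem:small} shows that every admissible pair occurring in $J(x)$ has $a=b$. So $J$ is bounded, and $|g\circ h|$ is comparable to $|x|^{m(g)-m(f)}|f|$. Theorem \ref{thm:key} for $h$ excludes $m(g)>m(f)$. Since $\zeta_g\neq 1$, the same theorem for $h^{-1}$ excludes $m(g)<m(f)$. Hence $m(f)=m(g)$, and $(\ast)$ follows.
\end{proof}

\begin{remark}\label{rem:limits}
The number $2$ entered only through Lemma \ref{lem:small}. Suppose the metric Zariski conjecture holds in $\C^n$ for irreducible homogeneous polynomials whenever one of the two degrees is at most $k$. The same proof then gives the Main Theorem with $k$ and $k+1$ in place of $2$ and $3$. Consequently, if the conjecture fails in $\C^n$, a germ of least multiplicity among all those occurring in counterexamples has a non-isolated singularity.

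The argument does not iterate by itself. An irreducible homogeneous polynomial whose projective complement has Euler characteristic zero has $\zeta_f=1$, and Theorem \ref{thm:key} says nothing about it. In particular, we do not prove the invariance of the degree for such cubic cones.
\end{remark}

\end{document}
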